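# Friedman's theorem for configuration models: zig-zag products, irregular graphs, and sharp tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dogon and Maor proved a Friedman-type theorem for zig-zag products in the permutation and matching models, with an $O(1/n)$ tail bound in the former. We extend it to the configuration model, as they conjectured, and find the exact order of the upper tail in all three models. We also prove their conjecture on the second eigenvalue of irregular random graphs, without assuming bounded degrees. Both results follow from a spectral convergence theorem for multi-type configuration models. Its proof shows that an outlier eigenvector would have to be both stable and sensitive under resampling of the edges.

## 1. Introduction

### 1.1 Setting and previous results

Let $H$ be a $c$-regular graph on $[d]$, identified with its adjacency matrix. A $d$-regular multigraph $G$ on $n$ vertices with numbered half-edges, called *ports*, is a perfect matching $M$ of $[n]\times[d]$. The zig-zag product $G\circ H$ of [RVW] has adjacency matrix
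$$Z=(I\otimes H)\,M\,(I\otimes H).$$
We choose $M$ uniformly from one of three sets:

- all perfect matchings (the *configuration model*);
- those pairing ports numbered $i$ with ports numbered $i$ (the *matching model*);
- for even $d$, those pairing number $i$ with number $d+1-i$ (the *permutation model*).

The *trivial subspace* consists of the constants in the first model, and of the functions of the port number in the other two. Let $Z^\circ$ be the restriction of $Z$ to its orthogonal complement.

Assume that $H$ is vertex-transitive and is good in the sense of [CCM]. The latter holds, for example, if $H$ is connected and $d\ge5$. With $h_H(x)=\det(x-H^2)$, put
$$\Lambda_H=\min_{x>c^2}\;x\sqrt{1-\frac{d\,h_H(x)}{x\,h_H'(x)}}.$$
Cohen, Cohen and Maor [CCM] proved that $\lambda_2(Z)\ge\Lambda_H-o(1)$ for every $G$, and that $\lambda_2(Z)\le\Lambda_H$ for some $G$ in the support of the configuration model. Let $\mathcal X_H$ be the zig-zag product of the $d$-regular tree with $H$. Its spectrum is symmetric and its norm is $\Lambda_H$ [DM, Claim A.1 and Proposition 3.13].

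The best previous result on typical products is due to Dogon and Maor [DM, Theorem 1.2]. In the matching and permutation models, $\operatorname{spec}Z^\circ$ converges in probability to $\operatorname{spec}\mathcal X_H$ in Hausdorff distance. In the permutation model,
$$\mathbb P(\|Z^\circ\|\ge\Lambda_H+\varepsilon)=O(\varepsilon^{-9}n^{-1}).$$
Their proof applies strong convergence of random group actions [BC, CGTV, BJ], as does related work of Alev and Rao [AR]. It does not cover the configuration model, where they conjecture that $\lambda_2(Z)\to\Lambda_H$ [DM, Conjecture 3.15]. Tail bounds of exact order are known for adjacency matrices of random regular graphs [F; CGTV, Theorem 3.6] and of random lifts of regular Ramanujan graphs [FK].

For an irregular configuration graph, let $1=\omega_1\ge\dots\ge\omega_n$ be the eigenvalues of the normalized adjacency matrix, and put $\rho_\delta=2\sqrt{\delta-1}/\delta$. For bounded degrees whose limiting law has minimum $\delta$, [DM] shows that $\omega_2\ge\rho_\delta-o(1)$ with high probability. It conjectures that $\omega_2\to\rho_\delta$ when all degrees are at least $\delta\ge3$ [DM, Conjecture 4.6]. Jardón-Sánchez and Tóth [JT] had earlier asked whether such graphs are almost Ramanujan.

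### 1.2 New results

The *rank* of a connected multigraph is the number of edges outside a spanning tree. Let $\Lambda_j$ be the supremum of $\|G\circ H\|$ over all finite or infinite connected $d$-regular $G$ of rank at most $j$ whose port numbering is allowed by the model.

**Theorem 1.** *The following hold in each of the three models.*

*(a) $\operatorname{spec}Z^\circ\to\operatorname{spec}\mathcal X_H$ in Hausdorff distance, in probability. In particular, in the configuration model, $\lambda_2(Z)\to\Lambda_H$ and $\lambda_{\min}(Z)\to-\Lambda_H$.*

*(b) We have $\Lambda_1=\Lambda_H$. For every integer $\tau\ge1$, every admissible $n$ and every $\varepsilon\in(0,1)$,*
$$\mathbb P(\|Z^\circ\|\ge\Lambda_\tau+\varepsilon)\le C_{H,\tau}\,\varepsilon^{-4\tau-4}\,n^{-\tau}.$$

*(c) For fixed $t\in(\Lambda_\tau,\Lambda_{\tau+1})$, we have $\mathbb P(\|Z^\circ\|>t)=\Theta(n^{-\tau})$.*

*(d) Suppose that every orbit of a vertex stabilizer in $\operatorname{Aut}H$ on the remaining vertices has size at least $m$. Then $\Lambda_\tau=\Lambda_H$ for $\tau=\lfloor(\sqrt m+1)/2\rfloor$.*

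Part (a) in the configuration model proves Conjecture 3.15 of [DM]. Parts (b) and (c) replace their $O(1/n)$ bound, which covered one model, by the exact power of $n$ in all three. Part (d) shows that this power can be arbitrarily large even just above $\Lambda_H$. For example, $m=d-1$ for complete graphs and $m=(d-1)/2$ for Paley graphs. We do not claim that the power of $\varepsilon$ is optimal.

**Theorem 2.** *Let $\delta\ge2$ and $\varepsilon>0$. For every degree sequence with all degrees at least $\delta$ and with even sum $N$, the configuration graph satisfies*
$$\mathbb P\big(\max_{i\ge2}|\omega_i|>\rho_\delta+\varepsilon\big)\le C_{\delta,\varepsilon}/N.$$
*If moreover $N\to\infty$ and $\Omega(N)$ vertices have degree exactly $\delta$, then $\omega_2\to\rho_\delta$ and $\omega_n\to-\rho_\delta$ in probability.*

This proves Conjecture 4.6 of [DM]. It requires neither bounded degrees nor a limiting degree law.

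Both theorems follow from Theorem 3 below, whose proof uses no earlier strong convergence result. The idea is as follows. The spectral projection on the outliers is separated from the bulk by a gap, so it changes little when two edges are switched. It must therefore remain correlated with itself after most edges are resampled. But the surviving edges form small clusters, and symmetry between isomorphic clusters rules out this correlation.

This viewpoint is inspired by work on noise sensitivity [BKS, Ch, BLZ]. The role of small subgraphs of high rank, or tangles, is due to Friedman [F]. The polynomial method of [CGTV] is used only for the dependence on $\varepsilon$ in Theorem 1(b).

## 2. The general theorem

**Configurations.** Fix a finite set of *types* and a finite set of *colours* with an involution $a\mapsto\bar a$. A *cloud* of type $t$ consists of ports numbered $1,\dots,d_t$, where $d_t\le\Delta$. The colour of port $i$ is determined by $(t,i)$.

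A *configuration* $G$ is a finite or countable set of clouds with a perfect matching of their ports that pairs colour $a$ with colour $\bar a$. In a *partial configuration*, ports may be unmatched. Isomorphisms preserve types and port numbers.

We regard $G$ as a multigraph whose vertices are the clouds. The distance between two ports is the distance between their clouds. The ball $B_r(x)$ is the partial configuration induced on the clouds within distance $r$ of $x$.

**Polynomials.** The matching acts on $\ell^2(\text{ports})$ as a self-adjoint unitary $M$. A *cloud matrix* is a choice of a $d_t\times d_t$ matrix for each type, acting block-diagonally. A noncommutative polynomial $Y$ in $M$ and cloud matrices defines an operator $Y_G$ on each configuration. If $Y$ has degree at most $r$ in $M$, then $Y_Ge_x$ is supported in $B_r(x)$, and computing it uses only edges at clouds of distance less than $r$ from $x$.

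Fix a self-adjoint polynomial $X$, and fix $K$ with $\|X_G\|\le K$ for all $G$. Define
$$\Sigma_j=\overline{\bigcup\{\operatorname{spec}X_G:\ G\text{ a connected configuration of rank}\le j\}}.$$

**The random model.** Take $n_t$ clouds of type $t$. Let $V$ be the set of their $N$ ports, and $V_a$ the set of the $N_a$ ports of colour $a$. Assume that $N_a=N_{\bar a}$, and that $N_a$ is even if $a=\bar a$. We let $N\to\infty$ along a sequence with
$$n_t/N\to p_t\ge0,\qquad N_a/N\to w_a>0.$$
Choose the matching $M$ uniformly, and write $X_N$ for the resulting operator. Also give the ports independent uniform *marks* in $[0,1]$. For $x,y$ of the same colour, the *switching* $M^{xy}$ is the conjugate of $M$ by the transposition $(x\,y)$.

**The limit.** Define a random marked tree $(T,o)$ as follows. The root $o$ is port $i$ of a cloud of type $t$ with probability $p_t$. Recursively and independently, each unmatched port of colour $a$ is matched to port $i$ of a new cloud of type $t$ with probability $p_t/w_{\bar a}$, for each $(t,i)$ of colour $\bar a$. All ports receive independent uniform marks.

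Let $\mathcal H$ be the $L^2$ space of this law, and set
$$(\mathbf Yu)(T,o)=\sum_yY_T(o,y)\,u(T,y).$$
This is the action on the Bernoulli graphing of $T$, in the terminology of [JT]. We check after Lemma 4 that $\mathbf X$ is bounded and self-adjoint.

**The trivial subspace.** Let $E$ be either $\{0\}$ or the space of functions of the colour of a port. In the second case we require that the cloud matrices in $X$, and their adjoints, preserve the functions of colour in $\bigoplus_t\mathbb C^{d_t}$. Then $E$ is an invariant subspace of both $\mathbb C^V$ and $\mathcal H$. Write $X_N^\circ$ and $\mathbf X^\circ$ for the restrictions to $E^\perp$.

**Theorem 3.** *Let $\tau\ge1$ be an integer.*

*(i) If a closed set $J\subset\mathbb R$ is disjoint from $\operatorname{spec}\mathbf X^\circ\cup\Sigma_\tau$, then the expected number of eigenvalues of $X_N^\circ$ in $J$ is $O(N^{-\tau})$.*

*(ii) $\Sigma_1=\Sigma_0$.*

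*Suppose in addition that all $p_t>0$.*

*(iii) An open set that meets $\Sigma_{\tau+1}$ contains an eigenvalue of $X_N^\circ$ with probability $\Omega(N^{-\tau})$.*

*(iv) $\Sigma_0\subset\operatorname{spec}\mathbf X^\circ$, and $\operatorname{spec}X_N^\circ\to\operatorname{spec}\mathbf X^\circ$ in Hausdorff distance, in probability.*

Constants $C$ below may change from line to line and never depend on $N$.

## 3. Three local estimates

A *local function* $u$ is a bounded measurable function of the rooted marked ball of some fixed radius. It defines an element of $\mathcal H$ and a random vector $u_N\in\mathbb C^V$. Local functions are dense in $\mathcal H$. Call an event *overwhelming* if its complement has probability $e^{-\Omega(N)}$.

**Lemma 4.** *For local $u$ and $\eta>0$, the event $\big|N^{-1}\sum_xu_N(x)-\mathbb Eu(T,o)\big|\le\eta$ is overwhelming.*

*Proof.* Explore a ball around a uniform port, revealing partners one at a time. Each partner is uniform among the other unmatched ports of the required colour. Hence the law of the marked ball converges in total variation to its law in $(T,o)$, and the means converge.

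Changing one mark, or making one switching, changes the sum by $O(1)$. Expose the marks and then the edges one at a time. The conditional laws given two outcomes of an edge exposure are coupled by a switching. So the Doob martingale has bounded increments, and Azuma's inequality applies. This is the standard argument from [W]. ∎

In particular, $N^{-1}\langle u_N,Y_Nv_N\rangle$ concentrates around $\langle u,\mathbf Yv\rangle$ for local $u,v$ and any polynomial $Y$. It follows that $Y\mapsto\mathbf Y$ is a $*$-representation by bounded operators, with $\|\mathbf X\|\le K$.

**Lemma 5.** *There is $C$ such that, for all $R\ge1$, the expected number of ports $x$ for which $B_R(x)$ has rank greater than $\tau$ is at most $C^RN^{-\tau}$.*

*Proof.* Let $m=C_1^R$ bound the number of ports in any ball of radius $R+1$. Reveal all edges at the ports of $B_R(x)$ in breadth-first order. This takes at most $m$ steps. Rank greater than $\tau$ requires $\tau+1$ steps that hit an already discovered cloud.

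If $m\le\min_aN_a/4$, each step does so with conditional probability at most $Cm/N$. The total probability is then at most $(Cm^2/N)^{\tau+1}$. For larger $m$ this bound is trivial. Sum over $x$. ∎

A *copy* of a partial configuration $\Gamma$ is an injective, type-preserving map of its clouds that takes its edges to edges of $M$, respecting port numbers.

**Lemma 6.** *Let $\Gamma$ be finite and connected, of rank $j$, and use only types with $p_t>0$. The expected number of copies is $\Theta(N^{1-j})$. A copy exists with probability $1-o(1)$ if $j=0$, and with probability $\Omega(N^{1-j})$ if $j\ge1$.*

*Proof.* Let $\Gamma$ have $v$ clouds and $e$ edges, and let $I$ count its copies. There are $\Theta(N^v)$ candidate maps, each a copy with probability $\Theta(N^{-e})$, and $v-e=1-j$.

A copy is determined by the image of any one cloud, so it meets at most $v^2$ copies. Disjoint pairs contribute at most $(1+o(1))(\mathbb EI)^2$ to $\mathbb EI^2$. Thus $\mathbb EI^2\le v^2\,\mathbb EI+(1+o(1))(\mathbb EI)^2$. Now use $\mathbb P(I>0)\ge(\mathbb EI)^2/\mathbb EI^2$. ∎

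## 4. Proof of Theorem 3(i)

Put $\Sigma=\operatorname{spec}\mathbf X^\circ\cup\Sigma_\tau$, and fix $\varepsilon\in(0,1)$ with $\operatorname{dist}(J,\Sigma)\ge3\varepsilon$. Let $\mathcal N(s)$ be the expected number of eigenvalues of $X_N^\circ$ at distance at least $s$ from $\Sigma$. We must show that $\mathcal N(3\varepsilon)=O(N^{-\tau})$.

Functions of $X_N^\circ$ are extended by zero on $E$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $1_A$ for the coordinate projection on a set $A$ of ports.

### 4.1 The outlier projection

Let $\Pi$ be the spectral projection of $X_N^\circ$ on $\{\lambda:\operatorname{dist}(\lambda,\Sigma)\ge\varepsilon\}$. By Weierstrass's theorem there is a real polynomial $g$ with $|g|\le1/2$ on $\Sigma$, and with $g\ge1$ at all points of $[-K,K]$ at distance at least $\varepsilon$ from $\Sigma$. For every $\ell\ge1$,
$$\Pi\preceq Q_\ell:=g(X_N)^{2\ell}.$$

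Let $r\ge1$ bound the degrees in $M$ of both $X$ and $g(X)^2$. Call a port $x$ *$\ell$-bad* if $B_{\ell r}(x)$ has rank greater than $\tau$, and let $b_\ell$ count these ports. Lemma 5 gives
$$\mathbb Eb_\ell\le C^\ell N^{-\tau}\qquad\text{for all }\ell\ge1.\tag{1}$$
If $x$ is not $\ell$-bad, attach trees to the unmatched ports of $B_{\ell r}(x)$. This gives a configuration $G$ of rank at most $\tau$ with the same ball, and $\|g(X_G)\|\le1/2$. Hence
$$\Pi_{xx}\le\|Q_\ell e_x\|\le4^{-\ell}\qquad\text{if }x\text{ is not }\ell\text{-bad}.\tag{2}$$

Next, for every local $u$ and $\eta>0$,
$$\text{the event }\{\operatorname{Tr}\Pi\le\eta N,\ \ \langle u_N,\Pi u_N\rangle\le\eta N\}\text{ is overwhelming.}\tag{3}$$
Indeed, subtracting a function of colour from $u$ does not change $\Pi u_N$, when $E$ is the space of such functions. So in either case we may assume that $u\perp E$ in $\mathcal H$. By Lemma 4, $N^{-1}\langle u_N,Q_\ell u_N\rangle$ concentrates around $\langle u,g(\mathbf X^\circ)^{2\ell}u\rangle\le4^{-\ell}\|u\|^2$. Likewise $N^{-1}\operatorname{Tr}Q_\ell$ concentrates around $\mathbb E\,g(X_T)^{2\ell}(o,o)\le4^{-\ell}$. Taking $\ell$ large proves (3).

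### 4.2 Outliers are stable under a switching

For a matrix-valued function $F$ of the matching, define
$$\mathcal E(F)=\sum_a\frac1{N_a}\sum_{\{x,y\}\subset V_a}\mathbb E\|F(M)-F(M^{xy})\|_2^2 .$$

**Lemma 7.** *Let $s\ge2\varepsilon$. Let $f:\mathbb R\to[0,1]$ be $\kappa$-Lipschitz and vanish within distance $s$ of $\Sigma$, and put $F=f(X_N^\circ)$. For all $\ell\ge1$,*
$$\mathcal E(F)\le C_0\Big(\mathbb E\|F\|_2^2+\kappa^2\big(4^{-\ell}\mathcal N(s)+\mathbb Eb_\ell\big)\Big),$$
*where $C_0$ does not depend on $f$, $s$, $\ell$ or $N$.*

*Proof.* Let $S$ be the spectral projection of $X_N^\circ$ on the points at distance at least $s$ from $\Sigma$. Fix $x,y$, use primes for objects built from $M'=M^{xy}$, and put $D=X_N-X_N'$. Take orthonormal eigenbases $(v_i)$ and $(v_j')$ of $E^\perp$ for the two operators. Then
$$\|F-F'\|_2^2=\sum_{i,j}\big(f(\lambda_i)-f(\lambda_j')\big)^2|\langle v_i,v_j'\rangle|^2,\qquad(\lambda_i-\lambda_j')\langle v_i,v_j'\rangle=\langle v_i,Dv_j'\rangle .$$

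Consider a term with $f(\lambda_i)\ne0$. If $\operatorname{dist}(\lambda_j',\Sigma)<\varepsilon$, then $f(\lambda_j')=0$ and $|\lambda_i-\lambda_j'|\ge\varepsilon$. The term is then at most $\varepsilon^{-2}f(\lambda_i)^2|\langle v_i,Dv_j'\rangle|^2$. Otherwise $v_j'$ lies in the range of $\Pi'$, and the term is at most $\kappa^2|\langle v_i,Dv_j'\rangle|^2$. Terms with $f(\lambda_j')\ne0$ are treated symmetrically. Since $(M,M')$ is exchangeable,
$$\mathbb E\|F-F'\|_2^2\le2\varepsilon^{-2}\,\mathbb E\|FD\|_2^2+2\kappa^2\,\mathbb E\|SD\Pi'\|_2^2 .$$

Let $A$ be the set of ports within distance $r$ of $\{x,y\}$. It has bounded size and is the same for $M$ and $M'$. By locality and self-adjointness, $D=1_AD1_A$. Also $\|D\|\le2K$. Therefore
$$\|FD\|_2^2\le4K^2\sum_{z\in A}(F^2)_{zz}.$$
Using (2),
$$\|SD\Pi'\|_2^2\le4K^2\Big(\sum_{z\in A}S_{zz}\Big)\Big(\sum_{z\in A}\Pi'_{zz}\Big)\le C4^{-\ell}\sum_{z\in A}S_{zz}+C\,\#\{z\in A:z\text{ is }\ell\text{-bad for }M'\}.$$
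In the expectation of the last term we may replace $M'$ by $M$, by exchangeability. For fixed $M$, each port belongs to $A$ for at most $CN$ pairs $\{x,y\}$. Summing over the pairs proves the lemma. ∎

### 4.3 From one switching to resampling most edges

Set $\beta=1/(4\Delta)$. Let $\Phi$ be the set of ports with mark at most $\beta$. Let $M_0$ be the set of edges of $M$ with at least one end in $\Phi$. Given $(\Phi,M_0)$, the matching $M$ is uniform among those containing $M_0$. Write
$$\overline F=\mathbb E[F\mid M_0]=\mathbb E[F\mid\Phi,M_0].$$

**Lemma 8.** *Fix an integer $k\ge1$. For all large $N$ and every matrix-valued function $F$ of $M$,*
$$\mathbb E\|F\|_2^2\le\frac1k\,\mathcal E(F)+2\beta^{-k}\,\mathbb E\|\overline F\|_2^2 .$$

*Proof.* The group $\mathfrak S=\prod_a\operatorname{Sym}(V_a)$ acts on matchings by conjugation, and hence unitarily on the $L^2$ space of functions $F$. Let $P_\Phi$ be the average over the pointwise stabilizer of $\Phi$, which is an orthogonal projection. Define
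$$\mathcal L=\sum_a\frac2{N_a}\sum_{\{x,y\}\subset V_a}\big(1-(x\,y)\big),\qquad\mathcal P=\mathbb E_\Phi P_\Phi .$$
Both are positive semidefinite central elements of the group algebra, and $\langle F,\mathcal LF\rangle=\mathcal E(F)$.

For fixed $\Phi$, two matchings with the same $M_0$ are conjugate under the pointwise stabilizer of $\Phi$. So the range of $P_\Phi$ consists of functions of $M_0$, and $\langle F,\mathcal PF\rangle\le\mathbb E\|\overline F\|_2^2$. It therefore suffices to prove
$$\mathcal L/k+2\beta^{-k}\mathcal P\succeq1$$
on each irreducible representation $\bigotimes_aS^{\lambda^a}$ of $\mathfrak S$. There both operators are scalars. Put $k_a=N_a-\lambda_1^a$.

The sum of all transpositions acts on $S^\lambda$, for $\lambda\vdash m$, as the sum of the contents of the boxes of $\lambda$ (see [DS]). This sum is at most $\sum_i\binom{\lambda_i}2\le m(\lambda_1-1)/2$. Hence $\mathcal L\ge\sum_ak_a$, which settles the case $\sum_ak_a\ge k$.

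Now suppose that $\sum_ak_a<k$. The scalar $\mathcal P$ equals its normalized trace, which factors over the colours. Consider one factor, with $\lambda=(m-j,\mu)$ and $|\mu|=j<k$. Counting standard tableaux gives $\dim S^\lambda\le\binom mj\dim S^\mu$.

By the branching rule, the dimension of the $\operatorname{Sym}(m-b)$-invariants of $S^\lambda$ is the number of standard tableaux with $1,\dots,m-b$ in the first row. If $m-b\ge j$, this number is $\binom bj\dim S^\mu$. So the factor is at least
$$\sum_{b\le m-j}\binom mb\beta^b(1-\beta)^{m-b}\,\frac{\binom bj}{\binom mj}=\beta^j\,\mathbb P\big(\operatorname{Bin}(m-j,\beta)\le m-2j\big)=\beta^j(1-o(1)).$$
Thus $\mathcal P\ge\beta^k/2$ for large $N$. ∎

### 4.4 Outliers do not survive resampling most edges

**Lemma 9.** *Fix $\zeta>0$. For all large $N$ and every function $F$ of $M$ with $0\preceq F\preceq\Pi$,*
$$\mathbb E\|\overline F\|_2^2\le\zeta\,\mathbb E\|F\|_2^2+C_\zeta N^{-\tau}.$$

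*Proof.* Let $M'$ now be a conditionally independent copy of $M$ given $M_0$. Since $F=\Pi F$ and $F'=\Pi'F'$,
$$\operatorname{Tr}FF'=\operatorname{Tr}(F\Pi'\,F'\Pi)\le\tfrac12\|F\Pi'\|_2^2+\tfrac12\|F'\Pi\|_2^2 .$$
Taking expectations gives
$$\mathbb E\|\overline F\|_2^2\le\mathbb E\operatorname{Tr}(F^2\,\overline\Pi).\tag{4}$$

We use parameters $L,\ell,\xi$, to be chosen in that order. A *cluster* is a component of the partial configuration $M_0$. It is *small* if it has at most $L$ ports. Sort the ports of small clusters into classes $W_\alpha$, according to the isomorphism type $\alpha$ of the cluster rooted at that port. There are at most $m=m(L)$ classes. Partition $V$ into four sets:

- $U_1$, the ports in clusters that are not small;
- $U_2$, the ports in small clusters of rank greater than $\tau$;
- $U_3$, the union of the remaining classes with $|W_\alpha|\ge\xi N$;
- $U_4$, the union of the remaining classes with $|W_\alpha|<\xi N$.

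Since $0\preceq\overline\Pi\preceq I$, the Cauchy–Schwarz inequality gives
$$\overline\Pi\preceq4\big(1_{U_1}+1_{U_2}+1_{U_3}\overline\Pi1_{U_3}+1_{U_4}\overline\Pi1_{U_4}\big).\tag{5}$$

*The set $U_1$.* Given $M$, its edges belong to $M_0$ independently, each with probability at most $2\beta$. If $x\in U_1$, then $M_0$ contains a self-avoiding path of length $h$ from the cloud of $x$, where $h=h(L)\to\infty$ as $L\to\infty$. Hence $\mathbb P(x\in U_1\mid M)\le(2\beta\Delta)^h=2^{-h}$. Since $F$ depends only on $M$,
$$\mathbb E\operatorname{Tr}(F^21_{U_1})\le2^{-h}\,\mathbb E\|F\|_2^2.$$

*The set $U_2$.* Its ports are $L$-bad. By (1), $\mathbb E\operatorname{Tr}(F^21_{U_2})\le\mathbb Eb_L\le C^LN^{-\tau}$.

*A good event.* Put $R=\ell r$. Let $\mathcal G$ be the event, determined by $M_0$, that the following hold.

1. At least $N_a/4$ ports of each colour $a$ are unmatched in $M_0$.
2. At most $\xi N$ ports lie in clouds on cycles of $M_0$ of length at most $2R+1$. Loops and double edges count as cycles.
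3. We have $\operatorname{Tr}\overline\Pi\le\xi^2N$, and $\sum_{x,y\in W_\alpha}\overline\Pi_{xy}\le\xi^2N$ for every $\alpha$.

This event is overwhelming. The first two conditions follow from Lemma 4. For the third, the indicator of $W_\alpha$ is a local function, so (3) applies with $\eta=\xi^2/2$. The quantities in question never exceed $N$. Markov's inequality, applied to the conditional probability that (3) fails, then gives condition 3.

We bound the last two terms of (5) on $\mathcal G$.

*The set $U_3$.* Fix a class $W_\alpha\subset U_3$. The matrix $\overline\Pi$ is invariant under the automorphisms of the partial configuration $M_0$. These act transitively on $W_\alpha$, and also on ordered pairs of ports of $W_\alpha$ lying in different clusters.

Consider the $W_\alpha\times W_\alpha$ block of $\overline\Pi$. Its diagonal entries are equal, so by condition 3 they are at most $\xi$. By positivity, all its entries have modulus at most $\xi$. Its row sums are also equal, so they lie in $[0,\xi]$.

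In each row, at most $L$ entries come from the same cluster, and all the other entries are equal to one another. Every absolute row sum is therefore at most $(2L+1)\xi$. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks, so
$$\|1_{U_3}\overline\Pi1_{U_3}\|\le m(2L+1)\xi.$$

*The set $U_4$.* Let $U^+$ be the union of $U_4$ and the set in condition 2. Then $|U^+|\le(m+1)\xi N$.

Fix $x\in U_4$. Starting from $M_0$, repeatedly choose an unmatched port within distance $R$ of $x$ in the current graph, and reveal its partner. After at most $C_\ell$ steps this reveals $B_R(x)$. Call a step *exceptional* if, just before it, the partner was within distance $3R$ of $U^+$. By condition 1, the conditional probability given $M_0$ of any exceptional step is at most $C_\ell(m+1)\xi$.

Suppose that no step is exceptional. Recall that $x\in U^+$. We make two observations.

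- A path of length at most $R$ from $x$ to $U^+$ uses no revealed edge. Otherwise, both ends of its last revealed edge were already within distance $R$ of $U^+$. So $B_R(x)\cap U^+$ lies in the cluster of $x$.
- A cycle in $B_R(x)$ of length at most $2R+1$ uses no revealed edge. Otherwise, both ends of its last revealed edge were already within distance $3R$ of $x$.

Each such cycle therefore lies in $M_0$, has its ports in $U^+$, and lies in the cluster of $x$. These cycles generate the cycle space of $B_R(x)$, as one sees from a breadth-first spanning tree. So $B_R(x)$ has rank at most $\tau$. By (2) and the first observation,
$$\sum_{y\in U_4}|Q_\ell(y,x)|\le L4^{-\ell}.$$
This sum is at most $C_\ell$ in every case, by locality. Averaging, and using $\overline\Pi\preceq\overline{Q_\ell}$, we get
$$\|1_{U_4}\overline\Pi1_{U_4}\|\le\|1_{U_4}\overline{Q_\ell}\,1_{U_4}\|\le L4^{-\ell}+C_\ell(m+1)\xi.$$

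*Conclusion.* Insert these bounds in (4) and (5), using $\operatorname{Tr}F^2\le N$ off $\mathcal G$. This gives
$$\mathbb E\|\overline F\|_2^2\le4\Big(2^{-h}+L4^{-\ell}+m(2L+1)\xi+C_\ell(m+1)\xi\Big)\mathbb E\|F\|_2^2+4C^LN^{-\tau}+8N\,\mathbb P(\mathcal G^c).$$
Choose $L$ large, then $\ell$ large, then $\xi$ small. ∎

### 4.5 Iteration

Fix an integer $k\ge4C_0$, and put $\zeta=\beta^k/8$. Let $f,F,s,\kappa$ be as in Lemma 7, and note that $0\preceq F\preceq\Pi$. Substitute Lemmas 7 and 9 in Lemma 8. The total coefficient of $\mathbb E\|F\|_2^2$ on the right is at most $1/2$. Absorbing it and using (1),
$$\mathbb E\|F\|_2^2\le\kappa^2\big(4^{-\ell}\mathcal N(s)+C^\ell N^{-\tau}\big)+CN^{-\tau}.\tag{6}$$
This holds for all $N\ge N_0$, where neither $N_0$ nor $C$ depends on $f$, $s$ or $\ell$.

Put $s_j=(2+2^{-j})\varepsilon$ for $j\ge0$. Let $f$ increase linearly from $0$ to $1$ as the distance to $\Sigma$ goes from $s_{j+1}$ to $s_j$. Then $\kappa=2^{j+1}/\varepsilon$ and $\mathcal N(s_j)\le\mathbb E\|F\|_2^2$. Fix an integer $\ell_0$ with $4^{\ell_0}\ge8/\varepsilon^2$, and take $\ell=(j+1)\ell_0$ in (6). We obtain
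$$\mathcal N(s_j)\le2^{-j-1}\mathcal N(s_{j+1})+C^{j+1}N^{-\tau}\qquad\text{for all }j\ge0.$$
Iterate this with $N$ fixed. Since $\mathcal N\le N$, the remainder tends to zero, and
$$\mathcal N(3\varepsilon)\le N^{-\tau}\sum_{j\ge0}2^{-j(j+1)/2}\,C^{j+1}=O(N^{-\tau}).$$
This proves Theorem 3(i). ∎

## 5. Proof of Theorem 3(ii)–(iv)

**(ii)** Let $G$ have rank one. Its universal cover $\widetilde G$ is a tree configuration with deck group $\mathbb Z$. The Fourier transform writes $X_{\widetilde G}$ as a direct integral of operators $X_G(\theta)$. These are obtained by multiplying the two entries of $M$ on one edge of the cycle by $e^{\pm i\theta}$. The family is norm-continuous and $X_G(0)=X_G$. Hence $\operatorname{spec}X_G\subset\operatorname{spec}X_{\widetilde G}\subset\Sigma_0$.

**(iii)** The open set contains a point $\lambda\in\operatorname{spec}X_G$ for some connected $G$ of rank at most $\tau+1$. Given $\eta>0$, choose a finitely supported unit vector $v$ with $\|(X_G-\lambda)v\|\le\eta$. Let $\Gamma$ be a ball containing the $r$-neighbourhood of its support, where $r$ bounds the degree of $X$.

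Any copy $\phi$ of $\Gamma$ transports $v$ to a unit vector $v_\phi$ with $\|(X_N-\lambda)v_\phi\|\le\eta$. Its projection on $E$ has norm $O(N^{-1/2})$. For large $N$, the operator $X_N^\circ$ then has an eigenvalue within $2\eta$ of $\lambda$. Take $\eta$ small and apply Lemma 6.

**(iv)** Repeat this construction with $G$ a tree and $\lambda\in\operatorname{spec}X_G$. We use random signs, as in [JT]. Fix a port of $\Gamma$, and give each copy $\phi$ a sign according to whether the mark at the image of that port exceeds $1/2$. Given the configuration, distinct copies have independent signs.

The signed sum $\sum_\phi\pm v_\phi$ defines a local function $u$, and $u\perp E$ in $\mathcal H$. Averaging over the signs gives
$$\mathbb E\|(X_N-\lambda)u_N\|^2\le\eta^2\,\mathbb E\|u_N\|^2,\qquad\mathbb E\|u_N\|^2=\Theta(N).$$
By Lemma 4, $u\ne0$ and $\|(\mathbf X-\lambda)u\|\le\eta\|u\|$. Thus $\Sigma_0\subset\operatorname{spec}\mathbf X^\circ$.

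Parts (i) and (ii), with $\tau=1$, now show that with high probability all eigenvalues of $X_N^\circ$ are close to $\operatorname{spec}\mathbf X^\circ$. Conversely, each point of $\operatorname{spec}\mathbf X^\circ$ has local approximate eigenvectors $u\perp E$. By Lemma 4, with high probability $u_N$ is an approximate eigenvector of $X_N$ with negligible relative projection on $E$. Compactness of $\operatorname{spec}\mathbf X^\circ$ completes the proof. ∎

## 6. Zig-zag products: proof of Theorem 1

Use one type, of size $d$, so that $N=dn$. In the configuration model use one colour. In the other two, colour each port by its number. Let $X=HMH$, and let $E$ be the space of functions of colour. Then $X_N^\circ=Z^\circ$ and $\Lambda_j=\max\{|\lambda|:\lambda\in\Sigma_j\}$.

### 6.1 Parts (a) and (c)

We show that
$$\operatorname{spec}\mathbf X^\circ=\Sigma_0=\operatorname{spec}\mathcal X_H.\tag{7}$$

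Fix a tree configuration $T_*$. In the matching and permutation models it is unique up to isomorphism.

In the configuration model, renumber the ports of each cloud of $T_*$ by an automorphism of $H$. This does not change the operator $X_{T_*}$. By vertex-transitivity, working outwards from a root, every tree configuration can be obtained in this way. If the automorphisms are independent and uniform, then the numbers of the root port and of all entry ports are independent and uniform. The renumbered tree, rooted at any fixed port, then has the law of the unmarked $(T,o)$.

Thus $\Sigma_0=\operatorname{spec}X_{T_*}=\operatorname{spec}\mathcal X_H$ in each model. Moreover, in each model the marked tree is built from independent data on the clouds of $T_*$.

A local function $u\perp E$ therefore becomes a random field $(u_y)$ on the ports of $T_*$. Each $u_y$ has mean zero, and values at sufficiently distant ports are independent. For any polynomial $q$,
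$$\langle u,q(\mathbf X)u\rangle=\frac1d\sum_{x}\sum_yq(X_{T_*})(x,y)\;\mathbb E[\bar u_xu_y],$$
where $x$ ranges over one fixed cloud. Only finitely many of these expectations are nonzero, and they do not depend on $q$. Hence
$$|\langle u,q(\mathbf X)u\rangle|\le C_u\sup_{\Sigma_0}|q|.$$
So the spectral measure of $u$ is supported on $\Sigma_0$. By density, $\operatorname{spec}\mathbf X^\circ\subset\Sigma_0$. Theorem 3(iv) gives the reverse inclusion, which proves (7).

Part (a) now follows from Theorem 3(iv), and part (c) from Theorem 3(i) and (iii). Theorem 3(ii) gives $\Lambda_1=\Lambda_0=\Lambda_H$.

### 6.2 Part (b)

We apply the polynomial method of [CGTV]. Theorem 3 supplies the vanishing of the expansion coefficients.

Take $K=c^2$. For a function $h$ on $[-K,K]$ with supremum norm $\|h\|$, put $\psi_h(n)=N^{-1}\mathbb E\operatorname{Tr}h(Z^\circ)$. Then $|\psi_h(n)|\le\|h\|$.

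*Rationality.* Let $h$ be a real polynomial of degree at most $q$, where $q\ge1$, and let $n>2q$. Expand $\operatorname{Tr}h(Z)$ in closed walks. Group the walks by their port numbers and by the pattern of equalities among their clouds.

A feasible pattern has $v$ clouds and $e$ distinct edges, with $v-1\le e\le q$. Its expected contribution is a constant times $n(n-1)\cdots(n-v+1)$, divided by $e$ factors of the form $d'n-i$ with $0\le i<2q$. Here $d'=d$ in the configuration model and $d'=1$ otherwise. Each factor occurs at most $d$ times. The trace on $E$ does not depend on $n$. Therefore $\psi_h(n)=\Psi_h(1/n)$, where
$$\Psi_h(z)=\frac{A_h(z)}{D_q(z)},\qquad D_q(z)=\prod_{i=1}^{2q}(1-iz/d')^d,$$
and $A_h$ is a polynomial of degree at most $Cq$.

*Derivative bounds.* Put $z_0=1/(C_1q^2)$ with $C_1$ large. Then $1/2\le|D_q|\le2$ on the complex disc $|z|\le2z_0$. All even $n$ are admissible. So each point of $[0,z_0]$ is within $2z_0^2$ of a point $1/n\le z_0$ at which $|A_h|\le2\|h\|$. Markov's inequality for polynomials states that
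$$\sup_{[0,z_0]}|A_h'|\le\frac{2(\deg A_h)^2}{z_0}\sup_{[0,z_0]}|A_h|.$$
For large $C_1$, it follows that $\sup_{[0,z_0]}|A_h|\le4\|h\|$. Repeated use of Markov's inequality for $A_h$, with Cauchy's estimates for $1/D_q$, gives $|\Psi_h^{(j)}|\le C_jq^{4j}\|h\|$ on $[0,z_0]$.

Put $\nu_j(h)=\Psi_h^{(j)}(0)/j!$. Then
$$\Big|\psi_h(n)-\sum_{j=0}^\tau\frac{\nu_j(h)}{n^j}\Big|\le C\,\frac{q^{4\tau+4}}{n^{\tau+1}}\,\|h\|.\tag{8}$$
For $1/n\le z_0$ this is Taylor's theorem. For the remaining $n$, bound each term separately and use $q^4/n\ge1/C_1$.

*A smooth test function.* We may assume that $\Lambda_\tau+\varepsilon\le K$. On the circle, take the indicator of $\{\theta:|K\cos\theta|\ge\Lambda_\tau+\varepsilon/2\}$. Convolve it with a fixed smooth even probability density, rescaled to have support in $[-\varepsilon/(4K),\varepsilon/(4K)]$. Write the result as
$$f(K\cos\theta)=\sum_{q\ge0}a_q\cos q\theta .$$
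Then $0\le f\le1$. Also $f(\lambda)=0$ for $|\lambda|\le\Lambda_\tau+\varepsilon/4$, and $f(\lambda)=1$ for $|\lambda|\ge\Lambda_\tau+\varepsilon$. For every $b$ and $q\ge1$ we have $|a_q|\le C_bq^{-1}(1+q\varepsilon)^{-b}$. Hence $\sum_qq^{4\tau+4}|a_q|\le C\varepsilon^{-4\tau-4}$.

Apply (8) to the rescaled Chebyshev polynomials and sum. This gives numbers $\nu_j(f)$ such that, for all admissible $n$,
$$\Big|\psi_f(n)-\sum_{j=0}^\tau\frac{\nu_j(f)}{n^j}\Big|\le C\varepsilon^{-4\tau-4}n^{-\tau-1}.$$
By Theorem 3(i) and (7), $\psi_f(n)=O(n^{-\tau-1})$ for this fixed $f$. So $\nu_0(f)=\dots=\nu_\tau(f)=0$. The probability in (b) is at most $N\psi_f(n)$, which proves (b).

### 6.3 Part (d)

Fix $\lambda>\Lambda_H$. For $x>c^2$, put
$$\gamma(x)=\tfrac1d\operatorname{Tr}(x-H^2)^{-1},\qquad\varphi(x)=x^2-x/\gamma(x).$$
Then $\Lambda_H^2=\min\varphi$. Let $u_k\ge0$ count the first-return walks of length $k$ at a vertex of $H^2$, so that $u_1>0$. By vertex-transitivity, $x\gamma(x)=(1-\sum_{k\ge1}u_kx^{-k})^{-1}$. Thus $\varphi(x)=\sum_{k\ge1}u_kx^{2-k}$ is convex and tends to infinity. We can therefore choose $x$ with $\varphi(x)=\lambda^2$ and $\varphi'(x)>0$.

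Put $s=\lambda/x$, so that $s^2=1-1/(x\gamma)\in(0,1)$. Define the symmetric cloud matrix
$$R=(H^2/\lambda-s)(1-H^2/x)^{-1}=s^{-1}\big(\gamma^{-1}(x-H^2)^{-1}-1\big).$$
It has zero diagonal. Each row has squared norm $\sigma^2=s^{-2}(-\gamma'/\gamma^2-1)$. Since
$$\varphi'=2x-1/\gamma+x\gamma'/\gamma^2=xs^2(1-\sigma^2),$$
we have $\sigma<1$. The matrix $R$ commutes with $\operatorname{Aut}H$, so each off-diagonal entry occurs at least $m$ times in its row. Hence $|R_{ij}|\le\sigma/\sqrt m$.

On any configuration $G$ we have the Ihara–Bass type identity
$$(I\pm sM)(I\mp MH^2/\lambda)=(I\mp MR)(I-H^2/x).$$
The operators $MH^2$ and $HMH$ have the same nonzero spectrum. So $\pm\lambda\notin\operatorname{spec}X_G$ whenever $MR$ has spectral radius less than one.

Let $G$ have rank $j$, where $1\le j\le\tau$. It consists of a finite core with trees attached. The degrees in the core lie in $[2,2j]$, since they satisfy $\sum(\deg-2)=2j-2$. View each port as the directed edge leaving its cloud. Then $(MR)(y,z)=R(My,z)$ vanishes unless $z$ follows $y$ without backtracking. Hence $MR$ is block triangular with respect to three classes of directed edges.

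- On non-core edges pointing towards the core, the columns of the diagonal block have disjoint supports. Its norm is at most $\sigma$.
- On core edges, the absolute row sums are at most $(2j-1)\sigma/\sqrt m\le\sigma$.
- On non-core edges pointing away from the core, the rows have disjoint supports. The norm is at most $\sigma$.

So the spectral radius is at most $\sigma<1$. Since $\lambda>\Lambda_H$ was arbitrary, $\Lambda_\tau=\Lambda_H$. ∎

**Remark.** For a regular gadget $H$ that is not vertex-transitive, Theorem 3 still gives Hausdorff convergence in all three models, with limit $\operatorname{spec}\mathbf X^\circ$. The probability bounds in (b) and (c) hold by the same proofs, with $\Lambda_j$ replaced by $\max(\Lambda_j,\|\mathbf X^\circ\|)$.

## 7. Irregular graphs: proof of Theorem 2

Split the half-edges at each vertex into clouds with sizes in $[\delta,2\delta-1]$. Use one colour and one type for each size. Use one further type for the original vertices of degree exactly $\delta$. Let $P$ be the projection that averages over each cloud. Take $X=PMP$, and let $E$ be the constants.

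The normalized adjacency matrix is unitarily equivalent to the compression of $M$ to the functions constant on each original vertex. Its Perron vector corresponds to the constant function. These functions lie in the range of $P$, so
$$\max_{i\ge2}|\omega_i|\le\|X_N^\circ\|.\tag{9}$$

We bound $\Sigma_0$ and $\mathbf X^\circ$ by an argument in the style of Powers [P].

**Lemma 10.** *Let $M$ be a self-adjoint unitary on an orthogonal sum $\mathcal H_+\oplus\mathcal H_-$, with $M\mathcal H_-\subset\mathcal H_+$. If $v$ is a unit vector with $\|v_+\|^2\le1/\delta$, then $|\langle v,Mv\rangle|\le\rho_\delta$.*

*Proof.* Write $\|v_+\|=\sin\theta$ and $\|(Mv)_-\|=\sin\theta'$, with $\theta,\theta'\in[0,\pi/2]$. Since $(Mv)_-=(Mv_+)_-$, we have $\theta'\le\theta\le\theta_0:=\arcsin\delta^{-1/2}\le\pi/4$. Therefore
$$|\langle v,Mv\rangle|\le\sin\theta\cos\theta'+\cos\theta\sin\theta'\le\sin2\theta_0=\rho_\delta.\qquad∎$$

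**Trees.** Every tree configuration is infinite, because all clouds have size at least two. Fix an end. Each cloud has exactly one port pointing towards it. Let $\mathcal H_+$ be the functions supported on these ports, and $\mathcal H_-$ its orthogonal complement. Then $M\mathcal H_-\subset\mathcal H_+$, and $\|v_+\|^2\le\|v\|^2/\delta$ whenever $v=Pv$. Lemma 10 gives $\Sigma_0\subset[-\rho_\delta,\rho_\delta]$.

**The limit operator.** Cutting the edge at $o$ splits $T$ into two independent, identically distributed marked *branches*. The first contains $o$ and the second contains its partner. Thus $\mathcal H=\mathcal K\otimes\mathcal K$, where $\mathcal K$ is the $L^2$ space of a branch, and $\mathbf M$ exchanges the factors.

Let $\mathcal K_{\le h}$ consist of the functions of the first $h$ generations of clouds of a branch, including their marks and entry ports. In particular, $\mathcal K_{\le0}$ is the constants. Put $\mathcal K_h=\mathcal K_{\le h}\ominus\mathcal K_{\le h-1}$, and define
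$$\mathcal H_+=\bigoplus_{h\ge1}\mathcal K_{\le h}\otimes\mathcal K_h,\qquad\mathcal H_-=\bigoplus_{h\ge1}\mathcal K_h\otimes\mathcal K_{\le h-1}.$$
Then $E^\perp=\mathcal H_+\oplus\mathcal H_-$ and $\mathbf M\mathcal H_-\subset\mathcal H_+$.

Condition on the type and marks of the root cloud, and let $k\ge\delta$ be its size. What remains is a uniform root port $o\in[k]$, together with $k$ independent branches attached at the ports of this cloud.

Let $\mathcal J_i\subset\mathcal K^{\otimes k}$ be the closed span, over $h\ge1$, of the tensors with factor $i$ in $\mathcal K_h$ and all other factors in $\mathcal K_{\le h-1}$. The spaces $\mathcal J_1,\dots,\mathcal J_k$ are mutually orthogonal, since at most one factor can have strictly greatest depth. The restriction to $\{o=i\}$ of a function in $\mathcal H_+$ lies in $\mathcal J_i$.

A function $v=\mathbf Pv$ does not depend on the choice of $o\in[k]$. Hence
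$$\|v_+\|^2\le\mathbb E\Big[\frac1k\sum_{i=1}^k\|\operatorname{Proj}_{\mathcal J_i}v\|_{\mathcal K^{\otimes k}}^2\Big]\le\frac{\|v\|^2}\delta,$$
where the expectation is over the type and marks of the root cloud. Since $\mathbf P$ preserves $E^\perp$, Lemma 10 gives $\|\mathbf X^\circ\|\le\rho_\delta$.

**The upper bound.** Suppose that the bound in Theorem 2 fails. Then there are degree sequences along which $N\,\mathbb P(\max_{i\ge2}|\omega_i|>\rho_\delta+\varepsilon)\to\infty$. In particular, $N\to\infty$. Pass to a subsequence along which the finitely many frequencies $n_t/N$ converge. Theorem 3(i) and (ii) allow zero frequencies. With $\tau=1$, they give
$$\mathbb P(\|X_N^\circ\|\ge\rho_\delta+\varepsilon)=O(1/N).$$
By (9), this is a contradiction.

**The lower bound.** Suppose that $\Omega(N)$ vertices have degree $\delta$. Passing to subsequences, we may again assume that the frequencies converge. By Lemma 6, with high probability these vertices carry a copy of any fixed ball of the $\delta$-regular tree.

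The normalized adjacency operator of that tree has spectrum $[-\rho_\delta,\rho_\delta]$ [K]. So a large ball supports unit vectors with Rayleigh quotients arbitrarily close to $\rho_\delta$ and to $-\rho_\delta$. We take them supported away from the boundary of the copy. Their overlap with the Perron vector is $O(N^{-1/2})$. Thus $\omega_2\ge\rho_\delta-o(1)$ and $\omega_n\le-\rho_\delta+o(1)$ in probability. Together with the upper bound, this proves Theorem 2. ∎
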